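\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm,booktabs,makecell,enumitem}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{{\bm k}}
\newcommand{\yy}{{\bm y}}
\newcommand{\zz}{{\bm z}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\allowdisplaybreaks

\title{Sharp equivalence of ensembles for random representations of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

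\begin{document}

\begin{abstract}
We describe a uniformly random $n$-dimensional representation of an arbitrary complex semisimple Lie algebra as $n\to\infty$. For every set of irreducible representations, we determine the exact order of the total variation distance between their multiplicities and independent geometric random variables. We also compute this distance up to $o(1)$. Both results hold with Weyl's dimension polynomial replaced by any member of a wide class of polynomials in several variables. We then extend the limit laws that Bridges, Bringmann, and Nazaroglu found for $\mathfrak{sl}_{r+1}(\mathbb C)$ to all semisimple Lie algebras, and we strengthen them. We obtain the optimal range for the joint law of the small multiplicities, Poisson limits for the largest dimensions and heights, Gaussian fluctuations of the shape, and a local limit theorem for the number of summands.
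\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\g$ be a complex semisimple Lie algebra of rank $r\ge1$, with $\nu$ positive roots and fundamental weights $\omega_1,\dots,\omega_r$. For $\kk\in\N^r$, let $\rho_\kk$ be the irreducible representation of highest weight $\sum_j(k_j-1)\omega_j$. Weyl's formula gives its dimension as
\begin{equation}\label{E:Weyl}
a(\kk)=\prod_{\alpha>0}\frac{\langle k_1\omega_1+\dots+k_r\omega_r,\alpha^\vee\rangle}{\langle \omega_1+\dots+\omega_r,\alpha^\vee\rangle}.
\end{equation}
An isomorphism class of $n$-dimensional representations is the same as a family of multiplicities $X_\kk\in\N_0$ satisfying
\begin{equation}\label{E:constraint}
\sum_{\kk\in\N^r}a(\kk)X_\kk=n.
\end{equation}
We write $P_n$ for the uniform measure on these families, and we ask what a sample from $P_n$ looks like for large $n$.

For $\g=\mathfrak{sl}_2(\mathbb C)$, this is the study of random integer partitions, developed by Erd\H os and Lehner \cite{EL}, Fristedt \cite{Fr}, and Pittel \cite{Pi}. Romik \cite{Ro} counted the solutions of \eqref{E:constraint} for $\mathfrak{sl}_3(\mathbb C)$, and general counting theorems are now available \cite{BBBF,DT,OY}. The work closest to ours is that of Bridges, Bringmann, and Nazaroglu \cite{BBN}. For $\mathfrak{sl}_{r+1}(\mathbb C)$, they found limit laws for the small multiplicities, the largest dimension, the height, the shape, and the number of summands. In \cite[Section 8]{BBN} they asked about other Lie algebras, about general polynomials in place of \eqref{E:Weyl}, and about local limit theorems, summands of intermediate size, and deviations from the limit shape. We treat each of these questions.

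Our first result does not involve Lie theory. Let $a\in\mathbb Q[y_1,\dots,y_r]$ have degree $\nu$, and let $a^+$ be obtained from $a$ by replacing each nonzero coefficient by $1$. We call $a$ \emph{admissible} if every variable occurs in $a$, its values on $\N^r$ are positive integers with greatest common divisor $1$, and
\begin{equation}\label{E:adm}
a(\kk)\gg a^+(\kk)\qquad(\kk\in\N^r).
\end{equation}
Condition \eqref{E:adm} holds if the coefficients are nonnegative, and also if the top-degree form is positive on $[0,\infty)^r\setminus\{\bm0\}$. In particular, \eqref{E:Weyl} is admissible, since it equals $1$ at $\bm1:=(1,\dots,1)$. We define $P_n$ through \eqref{E:constraint} for every admissible $a$.

Following Fristedt, we compare $P_n$ with the \emph{Boltzmann model} $Q_n$. Here the $X_\kk$ are independent with $Q_n(X_\kk\ge j)=e^{-jt_na(\kk)}$, where $t_n>0$ solves
\[
\sum_{\kk\in\N^r}\frac{a(\kk)}{e^{t_na(\kk)}-1}=n .
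\]
The symbols $\E$ and $\Var$ always refer to $Q_n$. For $I\subset\N^r$, let $\TV_n(I)\in[0,1]$ be the total variation distance between the laws of $\bm X_I:=(X_\kk)_{\kk\in I}$ under $P_n$ and under $Q_n$. Put
\begin{gather*}
R(x):=\#\{\kk:a(\kk)\le x\},\qquad R_n:=R(1/t_n),\qquad S_I:=\sum_{\kk\in I}a(\kk)X_\kk,\qquad \sigma_n^2:=\Var(S_{\N^r}),\\
v_n(I):=\frac{\Var(S_I)}{\sigma_n^2},\qquad v_n^*(I):=\sum_{\kk\in I}\min\left\{1,\frac{a(\kk)^2}{\sigma_n^2}\right\}\Var(X_\kk).
\end{gather*}
Thus $v_n(I)$ is the share of the variance carried by $I$. The truncation in $v_n^*$ changes it by at most $O(e^{-c\sqrt{R_n}})$ for some $c>0$, and $\log R_n\asymp\log n$. Finally, let $g_s$ be the centered normal density of variance $s$, and set
\[
\Delta(v,\lambda):=\int_\R\max\{0,\,g_1(x)-\lambda g_{1-v}(x)\}\,dx .
\]

\begin{thm}\label{T:main}
Let $a$ be admissible.
\begin{enumerate}
\item For all sufficiently large $n$ and all $I\subset\N^r$, with implied constants depending only on $a$,
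\[
\TV_n(I)\asymp v_n^*(I).
\]
In particular, $\TV_n(I_n)\to0$ if and only if $v_n(I_n)\to0$.
\item If $v_n(I_n)\to0$ and $v_n(I_n)R_n/(\log n)^2\to\infty$, then $\TV_n(I_n)\sim v_n(I_n)/\sqrt{2\pi e}$.
\item For every $\ve>0$ there is $M\in\N$ such that, uniformly over all $I$ with $v_n(I)\le1-\ve$,
\[
\TV_n(I)=\sum_{b\bmod M}Q_n(S_I\equiv b)\,\Delta\bigl(v_n(I),\,MQ_n(S_{I^c}\equiv n-b)\bigr)+o(1),
\]
where the congruences are modulo $M$. If $v_n(I_n)\to1$, then $\TV_n(I_n)\to1$.
\end{enumerate}
\end{thm}

For $\mathfrak{sl}_{r+1}(\mathbb C)$, the ``if'' statement in (1), without a rate, is the \emph{equivalence of ensembles} of \cite[Proposition 4.4]{BBN}. For partitions and sets of small or large parts, the problem was solved by Pittel \cite{Pi}, confirming a conjecture of Arratia and Tavar\'e \cite{AT}. The linear rate and the Gaussian distance $\Delta(v,1)$ go back to Diaconis and Freedman \cite{DF}, who conditioned identically distributed variables on their sum.

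\begin{rem}
The congruences in (3) cannot be omitted. If $a(k)=k$ and $I$ is the set of odd numbers, then the parity of $S_I$ is fixed under $P_n$ and asymptotically uniform under $Q_n$. Hence $\TV_n(I)\ge\frac12-o(1)$, whereas $v_n(I)\to\frac12$ and $\Delta(\frac12,1)=0.166\ldots$.

Condition \eqref{E:adm} cannot be omitted either. Take $a(\kk)=2k_1+k_1^2(k_1-k_2)^2$ and $I=\{\kk:k_1\ne k_2\}$. Only $O(\sqrt x\log x)$ points of $I$ have $a(\kk)\le x$, against $\lfloor x/2\rfloor$ points of $I^c$, so $v_n(I)\to0$. But $a$ is even on $I^c$ and $a(1,2)=3$, so again $\TV_n(I)\ge\frac12-o(1)$.
\end{rem}

We now return to $\g$. Let $h$ be the smallest Coxeter number of a simple ideal of $\g$, let $m$ be the number of simple ideals attaining it, and put $\gamma:=2/h$. Then $t_n\asymp(n^{-1}(\log n)^{m-1})^{h/(h+2)}$. The \emph{height} of $\rho_\kk$ is
\[
L(\kk):=\sum_{j=1}^r l_j(k_j-1),\qquad\text{where } l_j:=\frac12\sum_{\alpha>0}\langle\omega_j,\alpha^\vee\rangle .
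\]
Let $c_jy^{d_j}$ be the leading term of the polynomial $y\mapsto a(\bm1+y\bm e_j)$, where $\bm e_j$ is the $j$-th unit vector, and define
\begin{equation}\label{E:heightconstants}
d:=\min_jd_j,\quad \kappa:=\min_{j:\,d_j=d}c_jl_j^{-d},\quad \mathcal J:=\{j:d_j=d,\ c_jl_j^{-d}=\kappa\},\quad \Lambda:=\sum_{j\in\mathcal J}\frac1{l_j}.
\end{equation}
Table \ref{Table:results} lists the limit laws, which hold under $P_n$ for every $\g$. In it, the $E_\kk$ are independent exponential variables of mean $1$, $s_n:=t_n^{1/\nu}$, $\beta_n:=\log(\Lambda d^{-1}(\kappa t_n)^{-1/d})$, and
\[
z_n^{[D]}:=\log R_n+(\gamma-1)\log\log R_n+\log\gamma,\qquad z_n^{[H]}:=\beta_n-\left(1-\tfrac1d\right)\log\beta_n .
\]
Inequalities between vectors are read coordinatewise.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
statistic & definition & normalization & limit & Theorem\\
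\specialrule{.1em}{0em}{0em}
\makecell{small\\ multiplicities} & \makecell{$(X_\kk)_{\kk\in I_n}$ with\\ $\max_{I_n} t_na(\kk)\to0$} & $(t_na(\kk)X_\kk)_{\kk\in I_n}$ & $(E_\kk)_{\kk\in I_n}$ & \ref{T:mult}\\ \hline
\makecell{largest\\ dimension} & $D:=\max_{X_\kk>0}a(\kk)$ & $t_nD-z_n^{[D]}$ & cdf $e^{-e^{-x}}$ & \ref{T:dim}\\ \hline
height & $H:=\max_{X_\kk>0}L(\kk)$ & $\kappa t_nH^d-z_n^{[H]}$ & cdf $e^{-e^{-x}}$ & \ref{T:height}\\ \hline
shape & $\varphi(\yy):=\sum_{\kk\ge\yy}X_\kk$ & $s_n^{r/2}(\varphi-\E\varphi)(\yy/s_n)$ & Gaussian field & \ref{T:shape}\\ \hline
\makecell{number of\\ summands} & $N:=\sum_\kk X_\kk$ & $t_n(N-\E N)$ & $\sum_\kk\frac{E_\kk-1}{a(\kk)}$ & \ref{T:number}\\
\bottomrule
\end{tabular}
\caption{Limit laws for an arbitrary semisimple Lie algebra}\label{Table:results}
\end{table}

These theorems go beyond \cite{BBN} even for $\mathfrak{sl}_{r+1}(\mathbb C)$. There, the joint law in the first row requires $t_na(\kk)=o(t_n^{2/(r+3)})$, while our condition is necessary and sufficient. The laws of $D$ and $H$ are refined to Poisson limits, the law of large numbers for $\varphi$ to a functional central limit theorem, and the weak convergence of $N$ to a local limit theorem. Related weak limits for weighted and polynomial partitions appear in \cite{GH,Mu}.

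Along the way, we find the true size of the error term in the count of irreducible representations. Let $\zeta_\g(s):=\sum_\kk a(\kk)^{-s}$ be the Witten zeta function.

\begin{prop}\label{P:count}
\leavevmode
\begin{enumerate}
\item If $\g$ is simple, then $C_\g:=\operatorname{vol}\{\yy\in\R_{>0}^r:a(\yy)\le1\}$ is finite. If also $r\ge2$, then as $x\to\infty$,
\[
C_\g x^{2/h}-R(x)\asymp x^{\frac{r-1}{\nu-1}}.
\]
\item If $\g$ has simple ideals $\g_i$ with Coxeter numbers $h_i$, then $R(x)=x^\gamma\mathcal P(\log x)+O(x^{\gamma-\delta})$ for some $\delta>0$. Here $\mathcal P$ is a polynomial of degree $m-1$ with leading coefficient
\[
C_\g:=\frac{\gamma^{m-1}}{(m-1)!}\prod_{h_i=h}C_{\g_i}\prod_{h_i>h}\zeta_{\g_i}(\gamma).
\]
\end{enumerate}
\end{prop}

For $\mathfrak{sl}_{r+1}(\mathbb C)$, the exponent in (1) is $\frac2{r+2}$, which improves on $\frac{2(r-1)}{r^2}$ from \cite[Proposition 1.1]{BBN} once $r\ge3$. The exponent $2/h$ is due to Larsen and Lubotzky \cite{LL}. Matuzas obtained the main term with an explicit $C_\g$ \cite{M1}, and showed that $\frac{r-1}{\nu-1}$ is the second pole of $\zeta_\g$ \cite{M2}. Our proof uses the root-counting inequality of \cite{M2}. For results in rank two, see \cite{BBF,NMR}.

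Section \ref{S:count} contains the counting estimates. Section \ref{S:circle} proves the main arithmetic input, a bound for the values of $a$ modulo one on arbitrary sets of positive density. Theorem \ref{T:main} is deduced from it in Section \ref{S:Boltzmann}. Sections \ref{S:small}--\ref{S:shape} establish the rows of Table \ref{Table:results}, and Section \ref{S:end} lists some remaining questions.

\section{The number of irreducible representations of bounded dimension}\label{S:count}

For Theorem \ref{T:main}, we need only the following rough information about $R$.

\begin{lem}\label{L:doubling}
Let $a$ be admissible. There is $B>0$ such that, for large $x$, we have $x^{r/\nu}\ll R(x)\ll x^r$ and
\[
R(\lambda x)\ll\lambda^BR(x)\quad(\lambda\ge1),\qquad R(\lambda x)\ll\lambda^{r/\nu}R(x)\quad(0<\lambda\le1).
\]
\end{lem}
\begin{proof}
Since $a\asymp a^+$ on $\N^r$, it suffices to treat the counting function $R^+$ of $a^+$. The first claim follows from $\max_j k_j\le a^+(\kk)\ll\max_j k_j^\nu$. The points $2\kk-\bm e$ with $\bm e\in\{0,1\}^r$ show that $R^+(2^\nu x)\ge2^rR^+(x)$ for all $x>0$. Moreover, $a^+(\lceil\kk/2\rceil)\le\frac23a^+(\kk)+a^+(\bm1)$, which gives $R^+(x)\le2^rR^+(\frac34x)$ for large $x$. Iterating these two inequalities proves the other claims.
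\end{proof}

\begin{proof}[Proof of Proposition \ref{P:count}]
(1) For $r=1$ we have $C_\g=1$ and $R(x)=\lfloor x\rfloor$. Let $r\ge2$ and put $\gamma':=\frac{r-1}{\nu-1}<1$. Number the simple roots in any order, and let $\nu_i$ count the positive roots supported on the first $i$ of them. By \cite[Lemma 3.1]{M2},
\begin{equation}\label{E:roots}
\gamma'(\nu_i-1)<i-1\qquad(2\le i<r).
\end{equation}
This is quickly verified. The value of $1/\gamma'$ is $\frac{r+2}2$, $r+1$, $r-\frac1{r-1}$, $7$, $\frac{31}3$, $17$, $\frac{23}3$, $5$ in types $A_r$, $B_r/C_r$, $D_r$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, respectively. It drops strictly on passing to a connected proper subdiagram with at least two nodes. For a subdiagram with $p\ge2$ components, summing over the components then gives $\nu_i\le p+(i-p)/\gamma'<1+(i-1)/\gamma'$.

On the cone $0<y_1\le\dots\le y_r$, formula \eqref{E:Weyl} gives $a(\yy)\asymp y_1\prod_{i=2}^ry_i^{\nu_i-\nu_{i-1}}$. Substitute $y_i=z_iz_{i+1}\cdots z_r$ for $i\ge2$. The product becomes $\prod_{i=2}^rz_i^{\nu_i-1}$ and the Jacobian is $\prod_{i=2}^rz_i^{i-2}$. Integrating over $z_r$ first and using \eqref{E:roots}, we see that the section of $\{a\le x\}$ in this cone at a given $y_1$ has volume
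\[
\ll\left(\frac x{y_1}\right)^{\gamma'}\prod_{i=2}^{r-1}\int_0^1z^{i-2-\gamma'(\nu_i-1)}\,dz\ll\left(\frac x{y_1}\right)^{\gamma'}.
\]
We integrate over $y_1\le1$ and sum over the orderings to get
\begin{equation}\label{E:cusp}
\operatorname{vol}\{\yy\in\R_{>0}^r:a(\yy)\le x,\ \min\nolimits_jy_j\le1\}\ll x^{\gamma'}.
\end{equation}
As $a>1$ on $(1,\infty)^r$, the case $x=1$ shows that $C_\g<\infty$. By homogeneity and $r/\nu=2/h$, the region $\{a\le x\}$ has volume $C_\g x^{2/h}$. Since $a$ increases in each variable, $R(x)$ is at least the volume of the part of this region in $[1,\infty)^r$. So \eqref{E:cusp} gives the upper bound.

For the lower bound, note that the $R(x)$ cubes $\prod_j(k_j-1,k_j]$ with $a(\kk)\le x$ lie in $\{a\le x\}$ and miss the set
\[
\{(y_1,\yy'):0<y_1\le\tfrac12,\ x<a(1,\yy')\le2x\}.
\]
This set also lies in $\{a\le x\}$, because $a(\yy)/y_1$ is a polynomial with nonnegative coefficients. Its volume is $\gg x^{\gamma'}$, because $x^{-1}a(1,x^{1/(\nu-1)}\yy')$ converges locally uniformly to a form of degree $\nu-1$ that is positive on $\R_{>0}^{r-1}$.

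(2) By (1), the counting function of each $\g_i$ has the shape $x^\gamma\mathcal P_i(\log x)+O(x^{\gamma-\delta})$ with $0<\delta<\gamma$, where $\mathcal P_i=0$ if $h_i>h$. This shape is preserved under direct sums. Indeed, dimensions multiply, so with subscripts referring to the two summands,
\[
R(x)=\sum_{a_1(\kk)\le\sqrt x}R_2\left(\frac x{a_1(\kk)}\right)+\sum_{a_2(\kk)\le\sqrt x}R_1\left(\frac x{a_2(\kk)}\right)-R_1(\sqrt x)R_2(\sqrt x).
\]
By partial summation, $\sum_{a_i(\kk)\le y}a_i(\kk)^{-\gamma}(\log a_i(\kk))^j$ is a polynomial in $\log y$ up to $O(y^{-\delta}(\log y)^j)$, and $\sum_{a_i(\kk)\le y}a_i(\kk)^{\delta-\gamma}\ll y^\delta(\log y)^{O(1)}$. Hence $R$ has the same shape, with $\delta/3$ in place of $\delta$. The degree and leading coefficient of $\mathcal P$ follow on letting $s\to\gamma^+$ in $s\int_1^\infty R(x)x^{-s-1}dx=\prod_i\zeta_{\g_i}(s)$, since $\zeta_{\g_i}(s)\sim\gamma C_{\g_i}/(s-\gamma)$ if $h_i=h$.
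\end{proof}

\section{Polynomial values on a circle}\label{S:circle}

In this section $a$ is admissible, and $\|\cdot\|$ is the distance to the nearest integer. We show that $\theta a(\kk)$ can cluster modulo one on a set of positive density only if $\theta$ is very close to a rational number with bounded denominator. Statements of this kind are familiar from Weyl's method (see, for example, \cite{GT}). We need one that is uniform in boxes with very unequal sides, and we prove it by interpolation.

\begin{lem}\label{L:interp}
Given $K,s\in\N$, there are $M_0\in\N$ and $C_0>0$ with the following property. If $f=\sum_{\bm\alpha}f_{\bm\alpha}\yy^{\bm\alpha}$ is a real polynomial of degree at most $\nu$ in $s$ variables, and $A\subset\{0,\dots,K-1\}^s$ satisfies $|A|>\nu K^{s-1}$, then
\[
\|M_0f_{\bm\alpha}\|\le C_0\max_{\yy\in A}\|f(\yy)\|\qquad\text{for all }\bm\alpha.
\]
\end{lem}
\begin{proof}
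By the Schwartz--Zippel lemma \cite{Sc}, a nonzero polynomial of degree at most $\nu$ has at most $\nu K^{s-1}$ zeros on the grid. So the integer matrix $(\yy^{\bm\alpha})_{\yy\in A,\,|\bm\alpha|\le\nu}$ has a rational left inverse. Fix one for each of the finitely many $A$, and let $M_0$ be a common denominator of their entries. Then $M_0f_{\bm\alpha}$ is a linear combination of the values $f(\yy)$, $\yy\in A$, with bounded integer coefficients.
\end{proof}

A \emph{dyadic box} is a set $\mathcal B(\zz):=\Z^r\cap\prod_j[z_j,2z_j)$ with all $z_j\in\{1,2,4,\dots\}$. These boxes partition $\N^r$. By \eqref{E:adm}, we have $a(\kk)\asymp a(\zz)$ on $\mathcal B(\zz)$.

\begin{lem}\label{L:inverse}
For $0<\delta<1$ there are $M\in\N$ and $C,x_0,\eta_0>0$ with the following property. Let $\theta,\psi\in\R$, $0<\eta\le\eta_0$, and $a(\zz)\ge x_0$. If $\|\theta a(\kk)+\psi\|\le\eta$ for at least $\delta|\mathcal B(\zz)|$ points of $\mathcal B(\zz)$, then $\|M\theta\|\le C\eta/a(\zz)$.
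\end{lem}
\begin{proof}
Let $A$ be the set of these points. Fix a power of two $K>\nu/\delta$. Call the $j$-th coordinate \emph{long} if $z_j\ge K$ and \emph{short} otherwise. By averaging, we can fix the short coordinates, at values less than $K$, so that $A$ has density at least $\delta$ in the resulting slice. On this slice, $a$ is a polynomial $b$ in the $s$ long variables. It belongs to a finite family that depends only on $a$ and $K$.

Let $\zz'$ be the long part of $\zz$. Among the monomials $b_{\bm\alpha}\yy^{\bm\alpha}$ of $b$, choose one for which $(\zz')^{\bm\alpha}$ is largest. Then $a(\zz)\ll b(\zz')\ll(\zz')^{\bm\alpha}$, so $s\ge1$ and $\bm\alpha\ne\bm0$ if $x_0$ is large. As all $z_j'\ge2$, no other exponent $\bm\beta$ of $b$ satisfies $\bm\beta\ge\bm\alpha$.

Now let $\bm h\in\N^s$ be a vector of powers of two with $\bm h\le\zz'/K$. The slice is partitioned into grids
\[
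\{\kk_0+(h_1y_1,\dots,h_sy_s):\yy\in\{0,\dots,K-1\}^s\},
\]
and $A$ has density at least $\delta>\nu/K$ in one of them. On that grid, $\theta b+\psi$ is a polynomial in $\yy$. By the choice of $\bm\alpha$, its coefficient of $\yy^{\bm\alpha}$ is exactly $\theta b_{\bm\alpha}\bm h^{\bm\alpha}$. Apply Lemma \ref{L:interp}, with $M_0$ and $C_0$ valid for all $s\le r$. Choose $M\in\N$ so that $M/(M_0c)\in\Z$ for every nonzero coefficient $c$ occurring in the finite family, and put $\xi:=\|M\theta\|$. We obtain a constant $C_1$ such that
\[
\|\xi\bm h^{\bm\alpha}\|\le C_1\eta\qquad\text{for all such }\bm h.
\]
Let $\eta_0:=2^{-\nu-1}/C_1$. The choice $\bm h=\bm1$ gives $\xi\le C_1\eta$. Suppose that $\xi\bm h^{\bm\alpha}\le C_1\eta$, and double one coordinate of $\bm h$. The new value of $\xi\bm h^{\bm\alpha}$ is at most $2^\nu C_1\eta\le\frac12$. It therefore equals its distance to $\Z$, and so is again at most $C_1\eta$. Continuing until $\bm h=\zz'/K$ yields $\xi(\zz')^{\bm\alpha}\le K^\nu C_1\eta$.
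\end{proof}

Summing over boxes gives the bound that we need.

\begin{prop}\label{P:circle}
Let $0<\delta<1$ and $U\ge1$. There are $M\in\N$ and $c>0$ such that, for large $x$, for every set $J$ containing at least $\delta R(x)$ points with $x/U\le a(\kk)\le Ux$, and for all $\theta,\psi\in\R$,
\begin{equation}\label{E:circle}
\sum_{\kk\in J,\ a(\kk)\le Ux}\|\theta a(\kk)+\psi\|^2\ge cR(x)\min\{1,x\|M\theta\|\}^2 .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $x/U\le a\le Ux$ on all of $J$. By Lemma \ref{L:doubling}, the dyadic boxes meeting $J$ have total size $O(R(x))$. Hence, for a small fixed $\delta'>0$, at least half of $J$ lies in boxes in which $J$ has density at least $2\delta'$. Take $M,C,\eta_0$ from Lemma \ref{L:inverse} for $\delta'$. We may assume that $\|M\theta\|>0$. Put $\eta:=c'\min\{1,x\|M\theta\|\}$. For a small fixed $c'>0$, we have $\eta\le\eta_0$ and $C\eta/a(\zz)<\|M\theta\|$ for each of these boxes $\mathcal B(\zz)$. By Lemma \ref{L:inverse}, at least half of the points of $J\cap\mathcal B(\zz)$ then satisfy $\|\theta a(\kk)+\psi\|>\eta$. So the sum is at least $\eta^2|J|/4$.
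\end{proof}

If $J$ is almost everything, then the denominator $M$ can be removed.

\begin{cor}\label{C:circle}
There are $U\ge1$ and $\delta,c>0$ such that, for large $x$, inequality \eqref{E:circle} holds with $M=1$ and $\psi=0$ whenever $J$ omits at most $\delta R(x)$ of the points with $a(\kk)\le Ux$. If $a$ is nonconstant modulo every prime, then this holds for all $\psi\in\R$.
\end{cor}
\begin{proof}
Choose $U_1$ with $R(x/U_1)\le R(x)/4$ for large $x$. If $\delta\le\frac14$, then $J$ contains at least $R(x)/2$ points with $x/U_1\le a(\kk)\le x$. Applying Proposition \ref{P:circle} to these points gives \eqref{E:circle} for some $M$ that does not depend on $U$ or $\delta$. Let $T$ be a period of $a$ modulo $M$ in each variable. Using \eqref{E:adm}, choose $U$ so that $a(\kk')\le Ua(\kk)$ whenever $\kk\le\kk'\le T\kk$. Put $\delta:=T^{-r}/4$.

Write $\theta=b/M+\beta$ with $b\in\Z$ and $|\beta|\le\frac1{2M}$, so that $\|M\theta\|=M|\beta|$. If $M\mid b$ or $|\beta|\ge1/(4MUx)$, then the bound already obtained suffices. Assume that neither holds. There is a $\kk^*$ with $\|ba(\kk^*)/M+\psi\|\ge\frac1{2M}$. For $\psi=0$, this is because the values of $a$ have greatest common divisor $1$. In the second case the same is true of their differences, so two of the numbers $ba(\kk)/M$ are at least $1/M$ apart modulo one.

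Each $\kk$ with $a(\kk)\le x$ determines a $\kk'\equiv\kk^*\pmod T$ with $k_j\le k_j'<k_j+T$. This produces at least $T^{-r}R(x)$ points with $a(\kk')\le Ux$ and $\|\theta a(\kk')+\psi\|\ge\frac1{4M}$. At least three quarters of them lie in $J$.
\end{proof}

\section{The Boltzmann model}\label{S:Boltzmann}

\subsection{Basic estimates}
Let $a$ be admissible and let $n$ be large. From now on we usually drop the index $n$ from $t$, $\sigma$, $R$, $v$, $v^*$, $Q$, and $\TV$. We write $e(x):=e^{2\pi ix}$ and
\[
u_\kk:=ta(\kk),\quad S:=S_{\N^r},\quad Y_I:=S_I-\E S_I,\quad \sigma_I^2:=\Var(S_I),\quad N_I:=\sum_{\kk\in I}X_\kk .
\]
We have $\E X_\kk=1/(e^{u_\kk}-1)$ and $u_\kk^2\Var(X_\kk)=w(u_\kk)$, where $w(u):=u^2e^u/(e^u-1)^2$ decreases from $1$ to $0$. Clearly $t\to0$. Lemma \ref{L:doubling} gives $\sum_\kk e^{-cu_\kk}\ll_cR$ for each $c>0$. Consequently,
\begin{equation}\label{E:sizes}
nt\asymp R,\qquad t^2\sigma^2\asymp R,\qquad\sum_\kk(1+u_\kk)w(u_\kk)\ll R,\qquad \log n\asymp\log\sigma\asymp\log R .
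\end{equation}
In particular, $v(\{\kk\})\ll1/R$ for every $\kk$. Since $a(\kk)>\sigma$ implies $u_\kk\gg\sqrt R$, we also have $0\le v(I)-v^*(I)\ll e^{-c\sqrt R}$. For \eqref{E:Weyl}, the order of $t_n$ stated in the introduction follows from $nt\asymp R$ and Proposition \ref{P:count}.

By Lemma \ref{L:doubling} and \eqref{E:sizes}, for $U\ge1$,
\begin{equation}\label{E:tails}
v(\{\kk:u_\kk\le1/U\})\ll U^{-r/\nu},\qquad v(\{\kk:u_\kk\ge U\})\ll U^{-1}.
\end{equation}
Hence for each $\ve>0$ there is a $U$ such that
\begin{equation}\label{E:window}
v(J)\ge\ve\quad\Longrightarrow\quad\#\{\kk\in J:1/U\le u_\kk\le U\}\gg_\ve R .
\end{equation}

We need two facts about characteristic functions. First, a direct calculation gives
\begin{equation}\label{E:modulus}
|\E e(\theta X_\kk)|=\left(1+\frac{\sin^2(\pi\theta)}{\sinh^2(u_\kk/2)}\right)^{-1/2},
\end{equation}
which is at most $\exp(-c_U\|\theta\|^2)$ if $u_\kk\le U$. Second, the third derivative of $\tau\mapsto\log\E e^{i\tau X_\kk}$ is bounded on $\R$ by $\sum_{j\ge1}j^2e^{-ju_\kk}\le2u_\kk^{-3}(1+u_\kk)w(u_\kk)$. Thus, for all $J\subset\N^r$ and $\tau\in\R$,
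\begin{equation}\label{E:cumulant}
\E e^{i\tau Y_J}=\exp\Biggl(-\frac{\tau^2\sigma_J^2}2+O\Biggl(\frac{|\tau|^3}{t^3}\sum_{\kk\in J}(1+u_\kk)w(u_\kk)\Biggr)\Biggr).
\end{equation}
By \eqref{E:sizes}, this gives
\begin{equation}\label{E:gauss}
\chi_J(\tau):=\E e^{i\tau Y_J/\sigma}=\exp\left(-\tfrac12v(J)\tau^2+O\bigl(|\tau|^3R^{-1/2}\bigr)\right).
\end{equation}

\begin{lem}\label{L:minor}
\leavevmode
\begin{enumerate}
\item For $\ve>0$ there are $M\in\N$ and $c>0$ such that, if $v(J)\ge\ve$ and $\theta,\psi\in\R$, then
\[
|\E e(\theta S_J+\psi N_J)|\le\exp\left(-cR\min\{1,\|M\theta\|/t\}^2\right).
\]
\item There is $\ve_0\in(0,\frac12)$ such that one can take $M=1$ if $v(J)\ge1-\ve_0$, provided that $\psi=0$ or that $a$ is nonconstant modulo every prime.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), combine \eqref{E:window}, \eqref{E:modulus}, and Proposition \ref{P:circle} with $x=1/t$. For (2), use Corollary \ref{C:circle}, noting that $J$ omits at most $\ve_0t^2\sigma^2/w(U)\ll\ve_0R$ points with $u_\kk\le U$.
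\end{proof}

Next we show that the size of $S_J$ and its residue class are asymptotically independent.

\begin{lem}\label{L:decouple}
Fix $M\in\N$ and $b\in\Z$. Uniformly in $J\subset\N^r$ and in bounded $\tau$,
\[
\E\left(e(bS_J/M)e^{i\tau Y_J/\sigma}\right)=e^{-v(J)\tau^2/2}\E e(bS_J/M)+o(1).
\]
\end{lem}
\begin{proof}
Let $J':=\{\kk\in J:M\nmid ba(\kk)\}$ and $A(\tau):=\E(e(bS_{J'}/M)e^{i\tau Y_{J'}/\sigma})$. The left-hand side is $A(\tau)\chi_{J\setminus J'}(\tau)$, and $A(0)=\E e(bS_J/M)$. Fix $\ve\in(0,1)$. If $v(J')<\ve$, then $|A(\tau)-A(0)|\le|\tau|\sqrt\ve$, and \eqref{E:gauss} gives the claim with error $O(\sqrt\ve)+o(1)$. If $v(J')\ge\ve$, then \eqref{E:window} provides $\gg_\ve R$ points of $J'$ with $u_\kk\le U$. At these points $a(\kk)/\sigma\to0$, so $\|(\frac bM+\frac\tau{2\pi\sigma})a(\kk)\|\ge\frac1{2M}$. By \eqref{E:modulus}, both $A(\tau)$ and $A(0)$ are then $o(1)$. Now let $\ve\to0$.
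\end{proof}

\begin{prop}\label{P:LLT}
Let $\ve$ and $M$ be as in Lemma \ref{L:minor} (1). Uniformly for $v(J)\ge\ve$ and $\ell\in\Z$,
\[
\sigma Q(S_J=\ell)=MQ(S_J\equiv\ell\bmod M)\,g_{v(J)}\!\left(\frac{\ell-\E S_J}\sigma\right)+o(1).
\]
Moreover, $\sigma Q(S=n)\to1/\sqrt{2\pi}$. In particular, \eqref{E:constraint} is solvable for large $n$.
\end{prop}
\begin{proof}
In $Q(S_J=\ell)=\int_{\R/\Z}\E e(\theta(S_J-\ell))\,d\theta$, substitute $\theta=\frac bM+\frac\tau{2\pi\sigma}$ to get
\[
\sigma Q(S_J=\ell)=\frac1{2\pi}\sum_{b\bmod M}e(-b\ell/M)\int_{|\tau|\le\pi\sigma/M}\E\left(e(bS_J/M)e^{i\tau Y_J/\sigma}\right)e^{-i\tau(\ell-\E S_J)/\sigma}\,d\tau .
\]
By Lemma \ref{L:minor} and \eqref{E:sizes}, the integrand is bounded by $e^{-c\tau^2}+e^{-cR}$ for some $c>0$, and $\sigma e^{-cR}\to0$. So we may insert Lemma \ref{L:decouple} and extend the integrals to $\R$, with a uniform error $o(1)$. Evaluating the Gaussian integral and the sum over $b$ gives the first claim. For $J=\N^r$, Lemma \ref{L:minor} (2) allows $M=1$, and $\E S=n$. This gives the second claim.
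\end{proof}

\subsection{Equivalence of ensembles}
All solutions of \eqref{E:constraint} have the same probability under $Q$, so $P_n=Q(\,\cdot\mid S=n)$. Let $J:=I^c$. Since $S-n=Y_I+Y_J$, the law of $\bm X_I$ under $P_n$ has density $G(Y_I)$ with respect to its law under $Q$, where $G=G_I$ is the smooth real function
\begin{equation}\label{E:G}
G(y):=\frac1{2\pi\sigma Q(S=n)}\int_{-\pi\sigma}^{\pi\sigma}\chi_J(\tau)e^{i\tau y/\sigma}\,d\tau .
\end{equation}
Indeed, $G(y)=Q(Y_J=-y)/Q(S=n)$ at each possible value $y$ of $Y_I$. As in \cite{AT,DF}, it follows that
\begin{equation}\label{E:TV}
\E G(Y_I)=1,\qquad\TV(I)=\tfrac12\E|G(Y_I)-1|=\E\max\{0,1-G(Y_I)\}.
\end{equation}
We also use the fact that $\TV(I')\le\TV(I)$ for $I'\subset I$.

\begin{proof}[Proof of Theorem \ref{T:main} (3)]
Write $v=v(I)\le1-\ve$. Proposition \ref{P:LLT} shows that, uniformly on the event $S_I\equiv b\pmod M$,
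\begin{equation}\label{E:density}
G(Y_I)=\frac{\lambda_b}{\sqrt{1-v}}\exp\left(-\frac{Y_I^2}{2(1-v)\sigma^2}\right)+o(1),\qquad\text{where }\lambda_b:=MQ(S_J\equiv n-b).
\end{equation}
To prove the formula uniformly, it suffices to prove it along sequences of pairs $(n,I)$ for which $v$, all $\lambda_b$, and all $Q(S_I\equiv b)$ converge. By Lemma \ref{L:decouple}, the pair $(Y_I/\sigma,\,S_I\bmod M)$ then converges in law to a pair of independent variables, the first of which is centered normal with variance $\lim v$. The formula follows from \eqref{E:TV}, \eqref{E:density}, and the identity $(1-v)^{-1/2}e^{-vx^2/(2(1-v))}=g_{1-v}(x)/g_1(x)$.

The function $\Delta(v,\lambda)$ is convex and $1$-Lipschitz in $\lambda$. Also, $\sum_bQ(S_I\equiv b)\lambda_b=MQ(S\equiv n)\to1$ by Lemma \ref{L:minor} (2). So Jensen's inequality gives
\begin{equation}\label{E:Jensen}
\TV(I)\ge\Delta(v,1)-o(1).
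\end{equation}
If $v(I)\to1$, then $I$ has a subset $I'$ with $1-2\ve\le v(I')\le1-\ve$, because $v(\{\kk\})\ll1/R$. Apply \eqref{E:Jensen} to $I'$, and note that $\Delta(v,1)\to1$ as $v\to1$. This gives $\TV(I)\to1$.
\end{proof}

For small $v(I)$, the error in \eqref{E:density} is too large, and we expand $G$ instead.

\begin{lem}\label{L:G}
If $v(I)\le\ve_0$, then $G\ll1$ and $G''\ll\sigma^{-2}$ on $\R$, and $G'(0)\ll1/(t\sigma^2)$. If $v(I)\to0$, then $G(\sigma x)\to e^{-x^2/2}$ and $\sigma^2G''(\sigma x)\to(x^2-1)e^{-x^2/2}$ uniformly on $\R$. In that case, uniformly in $y\in\R$,
\begin{equation}\label{E:Taylor}
G(y)-G(0)=e^{-y^2/(2\sigma^2)}-1+O\left(\frac{|y|}{t\sigma^2}\right)+o\left(\frac{y^2}{\sigma^2}\right).
\end{equation}
All implied constants depend only on $a$.
\end{lem}
\begin{proof}
Lemma \ref{L:minor} (2) gives $|\chi_J(\tau)|\le e^{-c\tau^2}+e^{-cR}$ for $|\tau|\le\pi\sigma$, and $e^{-cR}$ is smaller than any fixed power of $1/\sigma$. The claims about $G$ and $G''$ follow from \eqref{E:G}, \eqref{E:gauss}, and dominated convergence. For $|\tau|\le R^{1/6}$ we have $\chi_J(\tau)=e^{-v(J)\tau^2/2}(1+O(|\tau|^3R^{-1/2}))$. The main term is even, so $\sigma G'(0)\ll|\int_{-\pi\sigma}^{\pi\sigma}\tau\chi_J(\tau)\,d\tau|\ll R^{-1/2}\asymp1/(t\sigma)$. Finally, \eqref{E:Taylor} is Taylor's formula for $G(y)-e^{-y^2/(2\sigma^2)}$.
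\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (2)]
We prove the asymptotic under the weaker assumptions
\begin{equation}\label{E:Lyapunov}
v(I)\to0\qquad\text{and}\qquad(t\sigma_I)^{-3}\sum_{\kk\in I}(1+u_\kk)w(u_\kk)\to0 .
\end{equation}
These follow from the hypotheses of (2). Indeed, the terms with $u_\kk>2\log R$ sum to $O(1)$, the others sum to $O(t^2\sigma_I^2\log R)$, and $t^2\sigma_I^2\asymp v(I)R$.

Under \eqref{E:Lyapunov} we have $t\sigma_I\to\infty$. By \eqref{E:cumulant}, $Y_I/\sigma_I$ converges in law to a standard normal variable. Since its second moment is $1$, the variables $Y_I^2/\sigma_I^2$ are uniformly integrable. Using \eqref{E:Taylor} and $|e^{-x}-1+x|\le x\min\{1,x\}$ for $x\ge0$, we get
\[
\E\left|G(Y_I)-G(0)+\frac{Y_I^2}{2\sigma^2}\right|\ll\frac{v(I)}{t\sigma_I}+o(v(I))=o(v(I)).
\]
Together with \eqref{E:TV}, this gives
\[
\TV(I)=\frac{v(I)}4\E\left|\frac{Y_I^2}{\sigma_I^2}-1\right|+o(v(I))\sim\frac{v(I)}4\int_\R|x^2-1|g_1(x)\,dx=\frac{v(I)}{\sqrt{2\pi e}}.\qedhere
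\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (1)]
We begin with the upper bound. We always have $\E|Y_I|\ll t\sigma_I^2$. Indeed, if some $\kk\in I$ has $u_\kk\le1$, then $t\sigma_I\gg1$, and we use $\E|Y_I|\le\sigma_I$. Otherwise $\E|Y_I|\le2\E S_I\le2t\sigma_I^2$. So for $v(I)\le\ve_0$, Lemma \ref{L:G} and \eqref{E:TV} give
\[
\TV(I)\le\E|G(Y_I)-G(0)|\ll\frac{\E|Y_I|}{t\sigma^2}+v(I)\ll v(I).
\]
For $v(I)>\ve_0$, the bound $\TV(I)\ll v(I)$ is trivial. Now let $I_\infty:=\{\kk\in I:a(\kk)>\sigma\}$. Then $v(I_\infty)\to0$, so $G_{I_\infty}\ll1$, and therefore
\[
\TV(I)\le\TV(I\setminus I_\infty)+P_n(\bm X_{I_\infty}\ne\bm0)+Q(\bm X_{I_\infty}\ne\bm0)\ll v(I\setminus I_\infty)+\sum_{\kk\in I_\infty}e^{-u_\kk}\le v^*(I).
\]

Suppose that the lower bound fails. Then $\TV(I)/v^*(I)\to0$ along some sequence of pairs $(n,I)$ with $n\to\infty$. In particular $\TV(I)\to0$, so $v(I)\to0$ by \eqref{E:Jensen} and part (3). Fix a large constant $U$, and split $I=I_0\cup I_1\cup I_2\cup I_\infty$ as follows. Let $I_0:=\{\kk\in I:u_\kk\le U\}$. List the elements of the finite set $I\setminus(I_0\cup I_\infty)$ in order of decreasing $a(\kk)$. Let $I_2$ be the shortest initial segment with $\sum_{I_2}\E X_\kk\ge\frac1{32}$, or the whole list if there is none, and let $I_1$ be the rest. For large $U$ we have $\sum_{I_2}\E X_\kk\le\frac1{16}$.

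We show that, along a subsequence, $\TV(I)\gg v^*(I')$ for each of the four pieces $I'$. Since $v^*$ is additive, this is a contradiction. Empty pieces may be ignored, and $v^*=v$ on $I_0$, $I_1$, and $I_2$.

\smallskip\noindent\textbf{Case 1: $I'=I_0$.} If $t\sigma_{I_0}\to\infty$, then $I_0$ satisfies \eqref{E:Lyapunov} and we are done. Otherwise we may assume that $v(I_0)\ll1/R$. It then suffices to show that $\TV(\{\kk\})\gg1/R$ for one $\kk\in I_0$. Put $G=G_{\{\kk\}}$, $q:=\lceil1/u_\kk\rceil$, and $y_j:=a(\kk)(j-\E X_\kk)$. For $0\le j<3q$ we have $Q(X_\kk=j)\gg1/q$ and $y_j\ll1/t=o(\sigma)$. So for $0\le j<q$, Lemma \ref{L:G} gives
\[
|G(y_j)-2G(y_{j+q})+G(y_{j+2q})|\ge\frac{(qa(\kk))^2}{2\sigma^2}\gg\frac1R .
\]
Hence one of these three values of $G$ differs from $1$ by $\gg1/R$. Summing over $j$ in \eqref{E:TV} proves the claim.

\smallskip\noindent\textbf{Case 2: $I'=I_2$ or $I'=I_\infty$.} Put $G=G_{I'}$ and $\mu:=\E S_{I'}$. For both sets $\sum_{I'}\E X_\kk\le\frac1{16}$, so $\mu^2\le\sigma_{I'}^2/16$ by the Cauchy--Schwarz inequality. The event $\bm X_{I'}=\bm0$ has probability $p\ge\frac{15}{16}$. The event that $X_\kk=1$ and all other coordinates of $\bm X_{I'}$ vanish has probability $pe^{-u_\kk}$. Since $\sum_{I'}e^{-u_\kk}\le1$, the triangle inequality yields
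\begin{equation}\label{E:rare}
2\TV(I')\ge p\sum_{\kk\in I'}e^{-u_\kk}|G(-\mu)-G(a(\kk)-\mu)|,
\end{equation}
and here $e^{-u_\kk}\gg\Var(X_\kk)$. If $I'=I_\infty$, then Lemma \ref{L:G} and $\mu=o(\sigma)$ show that each difference is at least $1-e^{-1/2}-o(1)$, as required. If $I'=I_2$ and $a(\kk)\ge4\mu$, then \eqref{E:Taylor} gives
\[
G(-\mu)-G(a(\kk)-\mu)\ge\left(\frac{e^{-1/2}}4-O\left(\frac1U\right)-o(1)\right)\frac{a(\kk)^2}{\sigma^2}\ge\frac{a(\kk)^2}{8\sigma^2},
\]
provided that $U$ was chosen large enough. As $\Var(X_\kk)\le2\E X_\kk$ on $I_2$, the $\kk$ with $a(\kk)<4\mu$ contribute at most $8\mu^2\le\sigma_{I_2}^2/2$ to $\sigma_{I_2}^2$. So \eqref{E:rare} gives $\TV(I_2)\gg v(I_2)$.

\smallskip\noindent\textbf{Case 3: $I'=I_1$.} Let $a^*:=\max_{I_1}a(\kk)>1/t$. The second quantity in \eqref{E:Lyapunov} for $I_1$ is at most $2a^*/\sigma_{I_1}$, so we are done if this tends to $0$. Otherwise we may assume that $\sigma_{I_1}\ll a^*$. The construction of $I_2$ gives $(a^*)^2\le32\sigma_{I_2}^2$. Hence $v(I_1)\ll v(I_2)\ll\TV(I)$ by Case 2.
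\end{proof}

\section{Multiplicities of small irreducible representations}\label{S:small}

From here on, $a$ is the polynomial \eqref{E:Weyl} of an arbitrary semisimple Lie algebra $\g$. We first show that joint distribution functions converge in the same range as those of single multiplicities.

\begin{thm}\label{T:mult}
Let $I_n\subset\N^r$ be finite and nonempty, and put $u^*:=\max_{\kk\in I_n}t_na(\kk)$. Then
\[
\sup_{\bm x\in[0,\infty)^{I_n}}\left|P_n\bigl(t_na(\kk)X_\kk\le x_\kk\text{ for all }\kk\in I_n\bigr)-\prod_{\kk\in I_n}\left(1-e^{-x_\kk}\right)\right|\ll(u^*)^{r/\nu}.
\]
The left-hand side tends to zero if and only if $u^*\to0$.
\end{thm}
\begin{proof}
For the bound we may assume that $u^*\le1$. By Theorem \ref{T:main} (1) and \eqref{E:tails}, replacing $P_n$ by $Q$ costs $O((u^*)^{r/\nu})$. Let $F(y):=\prod_{I_n}(1-e^{-x_\kk-y})$. Since $Q(u_\kk X_\kk\le x)=1-e^{-u_\kk(\lfloor x/u_\kk\rfloor+1)}$, the probability under $Q$ lies between $F(0)$ and $F(u^*)$. Now $F'(y)$ is the probability that exactly one of a family of independent events with probabilities $e^{-x_\kk-y}$ occurs. Hence $F'\le1$ and $F(u^*)-F(0)\le u^*$. As $r\le\nu$, the bound follows.

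For the converse, choose $\kk\in I_n$ with $u_\kk=u^*$, set $x_\kk=0$, and let the other coordinates tend to infinity. This shows that the supremum is at least $P_n(X_\kk=0)=1-e^{-u^*}+O(1/R)$.
\end{proof}

\section{The largest dimensions and heights}\label{S:max}

We say that real numbers $\xi_n(\kk)$ have a \emph{Poisson limit} if the following holds under $P_n$. The counts $\sum_{\xi_n(\kk)>x}X_\kk$ converge in law, jointly for any finite set of $x\in\R$, to the numbers of points in $(x,\infty)$ of a Poisson process with intensity $e^{-x}dx$. In that case, the $j$-th largest value of $\xi_n$ among the summands has limiting distribution function $e^{-e^{-x}}\sum_{i=0}^{j-1}e^{-ix}/i!$.

\begin{lem}\label{L:Poisson}
Suppose that for each $x\in\R$, the set $I_x:=\{\kk:\xi_n(\kk)>x\}$ satisfies $\min_{I_x}u_\kk\to\infty$ and $\sum_{I_x}e^{-u_\kk}\to e^{-x}$. Then the $\xi_n(\kk)$ have a Poisson limit.
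\end{lem}
\begin{proof}
By \eqref{E:tails} and Theorem \ref{T:main} (1), we may work under $Q$. The law of $X_\kk$ is within $O(e^{-2u_\kk})$ in total variation of the Poisson law of mean $e^{-u_\kk}$, and $\sum_{I_x}e^{-2u_\kk}\to0$. The claim follows by independence.
\end{proof}

\subsection{Dimension}

\begin{thm}\label{T:dim}
The numbers $t_na(\kk)-z_n^{[D]}$ have a Poisson limit. In particular, for $x\in\R$,
\[
\lim_{n\to\infty}P_n\left(t_nD-z_n^{[D]}\le x\right)=e^{-e^{-x}}.
\]
\end{thm}
\begin{proof}
Let $z:=z_n^{[D]}+x$, so that $z\asymp\log(1/t)$. We insert Proposition \ref{P:count} (2) into $\sum_{u_\kk>z}e^{-u_\kk}=\int_{(z,\infty)}e^{-u}\,dR(u/t)$. After an integration by parts, the error term contributes $O(e^{-z}(z/t)^{\gamma-\delta})=o(1)$. The main term contributes
\[
(1+o(1))\gamma C_\g t^{-\gamma}\int_z^\infty e^{-u}u^{\gamma-1}\left(\log\frac ut\right)^{m-1}du\sim\gamma R_nz^{\gamma-1}e^{-z}\to e^{-x}.
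\]
Now apply Lemma \ref{L:Poisson}.
\end{proof}

\subsection{Height}
For $\mathfrak{sl}_{r+1}(\mathbb C)$, it was found in \cite{BBN} that the height is attained at multiples of $\omega_1$ or $\omega_r$. In general, this role is played by the $\omega_j$ with $j$ in the set $\mathcal J$ of \eqref{E:heightconstants}.

\begin{thm}\label{T:height}
The numbers $\kappa t_nL(\kk)^d-z_n^{[H]}$ have a Poisson limit. In particular, for $x\in\R$,
\[
\lim_{n\to\infty}P_n\left(\kappa t_nH^d-z_n^{[H]}\le x\right)=e^{-e^{-x}}.
\]
\end{thm}
\begin{proof}
Put $T:=(\kappa t)^{-1/d}$ and $z:=z_n^{[H]}+x$. Then $I_x=\{\kk:(L(\kk)/T)^d>z\}$ and $e^{-z}=T^{-1+o(1)}$. Every factor of \eqref{E:Weyl} is at least $1$ on $\N^r$. The $i$-th simple root contributes $k_i$, and each of the $d_j$ factors involving $k_j$ is $\gg k_j$. Hence, if $k_j$ is the largest coordinate of $\kk$, then
\begin{equation}\label{E:lines}
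a(\kk)\gg k_j^{d_j}\prod_{i\ne j}k_i\gg L(\kk)^d\prod_{i\ne j}k_i .
\end{equation}
In particular, $\min_{I_x}u_\kk\gg z\to\infty$. To evaluate $\sum_{I_x}e^{-u_\kk}$, we distinguish three kinds of points.

First consider the rays $\kk=\bm1+y\bm e_j$ with $j\in\mathcal J$ and $y\in\N$. Here $L(\kk)=l_jy$, and \eqref{E:Weyl} gives $\kappa L(\kk)^d\le a(\kk)\le\kappa(L(\kk)+O(1))^d$. Comparing with an integral, we find that these rays contribute
\[
\Lambda\int_{Tz^{1/d}}^\infty e^{-(y/T)^d}dy+O(e^{-z})=(1+o(1))\frac{\Lambda T}dz^{\frac1d-1}e^{-z}+o(1)\to e^{-x}.
\]

Next consider the points with $a(\kk)\ge(r+1)\kappa L(\kk)^d$. They contribute at most
\[
e^{-(r+\frac12)z}\sum_{\kk\in\N^r}e^{-\frac12(L(\kk)/T)^d}\ll e^{-(r+\frac12)z}T^r=T^{-\frac12+o(1)}.
\]

By \eqref{E:lines}, all remaining points lie on finitely many rays $\kk_0+y\bm e_j$, $y\in\N_0$. Here $\kk_0$ has $j$-th coordinate $1$, and either $\kk_0\ne\bm1$ or $j\notin\mathcal J$. On such a ray $a(\kk)\sim\lambda c_jy^{d_j}$, where $\lambda$ is the product of the factors of $a(\kk_0)$ that do not involve $k_j$. We have $\lambda\ge1$, and $\lambda\ge2$ if $\kk_0\ne\bm1$. Therefore $\lim_{y\to\infty}a(\kk)/L(\kk)^d\in(\kappa,\infty]$ on each of these rays. So there is $\delta>0$ such that, for large $n$, all their points in $I_x$ satisfy $u_\kk\ge(1+2\delta)(L(\kk)/T)^d$. As in the previous display, they contribute $O(e^{-(1+\delta)z}T)=O(T^{-\delta+o(1)})$. Lemma \ref{L:Poisson} completes the proof.
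\end{proof}

\begin{rem}
For $\mathfrak{sl}_{r+1}(\mathbb C)$ with $r\ge2$, we have $d=r$, $\kappa=(2/r)^r/r!$, and $\Lambda=4/r$. Taking $d$-th roots recovers the normalization in \cite{BBN}. The set $\mathcal J$ need not correspond to the smallest nontrivial representation. In type $G_2$, both $d_j$ equal $5$. The $7$-dimensional representation has $(c_j,l_j)=(\frac1{60},3)$ and the adjoint representation has $(c_j,l_j)=(\frac3{20},5)$. So $\kappa=\frac3{62500}$, and the height is attained at multiples of the highest root.
\end{rem}

\section{Fluctuations of the shape and the number of summands}\label{S:shape}

\subsection{Fluctuations of the shape}
Write $s=s_n=t^{1/\nu}$, so that $u_\kk=a(s\kk)$. For $\yy\in\R_{>0}^r$ and $j\in\{0,1,2\}$, define
\[
f(\yy):=\int_{\zz\ge\yy}\frac{d\zz}{e^{a(\zz)}-1},\qquad F_j(\yy):=\int_{\zz\ge\yy}\frac{a(\zz)^je^{a(\zz)}}{(e^{a(\zz)}-1)^2}\,d\zz .
\]
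On $[\eta,\infty)^r$ we have $a(\zz)\ge\eta^{\nu-1}\max_iz_i$. So these integrals converge, and they are the limits of their Riemann sums uniformly for $\yy\in[\eta,\infty)^r$. In particular, $s^r\E\varphi(\yy/s)\to f(\yy)$ uniformly there. We also have
\begin{equation}\label{E:V}
s^rt^2\sigma^2\to V:=\begin{cases}\gamma\Gamma(\gamma+2)\zeta(\gamma+1)C_\g&\text{if $\g$ is simple,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
For simple $\g$ we have $s^r=t^\gamma$, and \eqref{E:V} follows from Proposition \ref{P:count} by partial summation. Otherwise $r/\nu\le\gamma$, with equality only if $m\ge2$, so $s^rR\to\infty$.

\begin{thm}\label{T:shape}
Let $\eta>0$. Under $P_n$, the random functions
\[
\Phi_n(\yy):=s_n^{r/2}\bigl(\varphi(\yy/s_n)-\E\varphi(\yy/s_n)\bigr)
\]
converge in law, in the supremum norm on $[\eta,\infty)^r$, to a centered Gaussian field with covariance
\[
F_0(\max\{\yy,\yy'\})-\frac{F_1(\yy)F_1(\yy')}V .
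\]
Here the maximum is taken coordinatewise, and the second term is zero unless $\g$ is simple. In particular, $s_n^r\varphi(\yy/s_n)\to f(\yy)$ in probability, uniformly on $[\eta,\infty)^r$.
\end{thm}
\begin{proof}
The function $\Phi_n$ depends only on $\bm X_I$, where $I:=\{\kk:s\kk\ge\eta\bm1\}$. By \eqref{E:V}, $v(I)\to v:=F_2(\eta\bm1)/V$. We have $v<1$, since $V=\int_{\R_{>0}^r}w(a(\zz))\,d\zz$ in the simple case. For large $n$, the set $I^c$ contains $\bm1$, and $X_{\bm1}$ is asymptotically uniform modulo any fixed $M$ by \eqref{E:modulus}. So all $\lambda_b$ in \eqref{E:density} tend to $1$, and uniformly
\begin{equation}\label{E:shapedensity}
G(Y_I)=\frac{g_{1-v}(Y_I/\sigma)}{g_1(0)}+o(1).
\end{equation}

We first identify the finite-dimensional limits. On $I$ we have $u_\kk\ge\eta^\nu$, and hence $\E(X_\kk-\E X_\kk)^4\ll e^{-u_\kk}$. In any fixed linear combination of $Y_I/\sigma$ and values of $\Phi_n$, the coefficient of $X_\kk-\E X_\kk$ is $O(s^{r/2}(1+u_\kk))$ by \eqref{E:V}. So the fourth moments of the terms sum to $O(s^r)$. By Lyapunov's theorem, the finite-dimensional laws of $(\Phi_n,Y_I/\sigma)$ under $Q$ converge to those of a centered Gaussian family $(\Phi,Z)$. Riemann sums give
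\[
\operatorname{Cov}(\Phi(\yy),\Phi(\yy'))=F_0(\max\{\yy,\yy'\}),\qquad\operatorname{Cov}(\Phi(\yy),Z)=\frac{F_1(\yy)}{\sqrt V},\qquad\operatorname{Cov}(Z,Z)=v.
\]
By \eqref{E:shapedensity}, the limit under $P_n$ is the law of $\Phi$ weighted by $g_{1-v}(Z)/g_1(0)$. This is the law of $\Phi$ conditioned on $Z+Z'=0$, where $Z'$ is an independent centered normal variable of variance $1-v$. Since $Z+Z'$ has variance $1$, this conditional law has the stated covariance.

It remains to prove tightness. Let $\pi$ be the finite measure on $[\eta,\infty)^r$ with density $e^{a}/(e^{a}-1)^2$. Given $\ve>0$, choose $\eta=x_0<\dots<x_p<x_{p+1}=\infty$ so that each slab $A_{ij}:=\{\zz:x_i\le z_j<x_{i+1}\}$ has $\pi(A_{ij})\le\ve$. Let $\yy^-$ be obtained by rounding each coordinate of $\yy$ down to the nearest $x_i$. Changing one coordinate at a time, we write $\Phi_n(\yy^-)-\Phi_n(\yy)$ as a sum of $r$ terms. Each has the form $s^{r/2}\sum(X_\kk-\E X_\kk)$, where the sum runs over a set
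\[
\{\kk\in I:x_i\le sk_j<y_j,\ sk_l\ge y_l'\text{ for }l\ne j\}\subset s^{-1}A_{ij}.
\]
For a fixed slab, these sums form a martingale, or a reversed martingale, in each of the $r$ parameters. We apply Doob's $L^4$ inequality once in each parameter, as in \cite{Ca}. The fourth moment of their supremum is then at most $(4/3)^{4r}$ times that of the sum over the whole slab, and the latter tends to $3\pi(A_{ij})^2$. Summing over the slabs gives
\[
\limsup_{n\to\infty}\E\sup_\yy|\Phi_n(\yy)-\Phi_n(\yy^-)|^4\ll_\eta\ve .
\]
The same holds under $P_n$, because \eqref{E:shapedensity} is bounded. Thus there are finite partitions of $[\eta,\infty)^r$ on whose cells $\Phi_n$ has arbitrarily small oscillation with probability arbitrarily close to one. Together with the finite-dimensional limits, this implies weak convergence in the supremum norm \cite[Theorems 1.5.4 and 1.5.6]{VW}.
\end{proof}

\subsection{The number of summands}
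Since $a(\kk)\ge k_1\cdots k_r$, we have $\sum_\kk a(\kk)^{-2}<\infty$. So the series $W:=\sum_\kk(E_\kk-1)/a(\kk)$ converges in $L^2$. Its characteristic function is
\[
\chi(\xi):=\prod_{\kk\in\N^r}\frac{e^{-i\xi/a(\kk)}}{1-i\xi/a(\kk)}\ll(1+|\xi|)^{-2}.
\]
Hence $W$ has a bounded continuous density $f_W$.

\begin{thm}\label{T:number}
We have
\[
\lim_{n\to\infty}\ \sup_{\ell\in\Z}\left|\frac{P_n(N=\ell)}{t_n}-f_W\bigl(t_n(\ell-\E N)\bigr)\right|=0 .
\]
\end{thm}
\begin{proof}
Let $\Psi_n(\tau,\xi):=\E\exp(i\tau(S-n)/\sigma+i\xi t(N-\E N))$. Fourier inversion on $\Z^2$ gives
\begin{equation}\label{E:twodim}
\frac\sigma tQ(S=n,\,N=\ell)=\frac1{4\pi^2}\int_{-\pi/t}^{\pi/t}\int_{-\pi\sigma}^{\pi\sigma}\Psi_n(\tau,\xi)e^{-i\xi t(\ell-\E N)}\,d\tau\,d\xi .
\end{equation}

We claim that $\Psi_n(\tau,\xi)\to e^{-\tau^2/2}\chi(\xi)$ pointwise. Fix a finite set $A\subset\N^r$. Then $t(N_A-\E N_A)$ converges in law to $\sum_A(E_\kk-1)/a(\kk)$. It is independent of $Y_{A^c}/\sigma$, which is asymptotically standard normal by \eqref{E:gauss}. The omitted terms $Y_A/\sigma$ and $t(N_{A^c}-\E N_{A^c})$ have variance $o(1)$ and at most $\sum_{A^c}a(\kk)^{-2}$, respectively. Letting $A$ exhaust $\N^r$ proves the claim.

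To dominate $\Psi_n$, put $\theta:=\frac\tau{2\pi\sigma}$ and $\psi:=\frac{t\xi}{2\pi}$, and let $A$ consist of two fixed points. The polynomial $a$ is nonconstant modulo every prime $p$, because $a(\bm1)=1$ and $a(p\bm1)=p^\nu$. So we may use Lemma \ref{L:minor} (2) on $A^c$ and \eqref{E:modulus} on $A$. This gives
\[
|\Psi_n(\tau,\xi)|\ll\exp\left(-cR\min\{1,|\theta|/t\}^2\right)\prod_{\kk\in A}\left(1+\frac{\|\theta a(\kk)+\psi\|}t\right)^{-1}.
\]
The range $|\theta|\ge t$ therefore contributes $O(\sigma t^{-1}e^{-cR})=o(1)$ to \eqref{E:twodim}. For $|\theta|<t$ and $\kk\in A$, we have $\|\theta a(\kk)+\psi\|\ge|\psi|-O(t)$. In this range, then, $\Psi_n\ll e^{-c'\tau^2}(1+|\xi|)^{-2}$ for some $c'>0$. By dominated convergence, \eqref{E:twodim} equals $(2\pi)^{-1/2}f_W(t(\ell-\E N))+o(1)$, uniformly in $\ell$. Dividing by $\sigma Q(S=n)\to(2\pi)^{-1/2}$ finishes the proof.
\end{proof}

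\begin{rem}
If $\g$ has no ideal isomorphic to $\mathfrak{sl}_2(\mathbb C)$, then $\gamma<1$, and $t_n\E N\to\zeta_\g(1)<\infty$ by dominated convergence. So $t_nN$ converges in law to $\sum_\kk E_\kk/a(\kk)$, which for $\mathfrak{sl}_{r+1}(\mathbb C)$ is the law found in \cite{BBN}. If $\g$ has such an ideal, then $t_n\E N\to\infty$ and the centering is needed.
\end{rem}

\section{Concluding remarks}\label{S:end}

We close with three questions that our arguments leave open.
\begin{enumerate}
\item All implied constants depend on $\g$. It would be interesting to let the rank grow with $n$.
\item The example after Theorem \ref{T:main} shows that \eqref{E:adm} cannot simply be dropped. We do not know exactly which polynomials satisfy the conclusion of Theorem \ref{T:main} (1).
\item Theorem \ref{T:shape} is centered at the Boltzmann mean. For $r\ge2$, the Riemann sum error $O(s_n)$ is too large to allow centering at $f$ itself. Large deviations from $f$ also remain to be described.
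\end{enumerate}

\end{document}
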